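\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cT}{\mathcal T}
\newcommand{\wS}{\widehat\Sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
\title{The partially free Plateau problem for Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksanyan and Karakhanyan asked when a hypersurface of constant Gauss
curvature in $\R^{n+1}$ can span a given boundary and meet a given support
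hypersurface at a prescribed angle. They treated a convex planar boundary,
a planar support and small curvature. We prove that, for every acute angle
and every positive smooth prescribed curvature $\psi(X,\nu)$, a smooth
solution lying on a convex body exists if and only if there is a convex
outer barrier. The support can be any smooth convex hypersurface when
$n\le3$, and a hyperplane or any positively curved convex hypersurface when
$n\ge4$. The fixed boundary need not be planar or connected, and $\psi$
need not be small. The main step is a curvature estimate at the free
boundary for supports that are not umbilic.
\end{abstract}

\maketitle
{\small\noindent\textbf{Keywords}: Gauss curvature, Plateau problem,
capillary boundary, Monge--Amp\`ere equation, Bernoulli problem.

\noindent\textbf{MSC 2020}: Primary 53C42, 35R35. Secondary 35J96, 35J66.}

\section{Introduction}
The Plateau problem for Gauss curvature asks which closed submanifolds of
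codimension two in $\R^{n+1}$ bound a hypersurface of constant positive
Gauss curvature. For graphs it is a Dirichlet problem of Monge--Amp\`ere
type, studied by Caffarelli, Nirenberg and Spruck \cite{CNS} over convex
domains and by Hoffman, Rosenberg and Spruck \cite{HRS} over annuli. Guan
and Spruck \cite{GS1} and Guan \cite{Gu} replaced conditions on the domain
by the existence of a subsolution, that is, of a convex hypersurface with
the same boundary and larger curvature; see also Ghomi \cite{Gh}. The
extension to immersed hypersurfaces is due to Guan and Spruck \cite{GS2}
and to Trudinger and Wang \cite{TW}.

In these results the whole boundary is prescribed. At the other extreme,
the whole boundary may move on a hyperplane, which it meets at a fixed
angle. The Minkowski problem for such hypersurfaces was solved by Mei, Wang
and Weng \cite{MWW} for angles at most $\pi/2$. This paper concerns the
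mixed problem, with a support that may be curved.

\subsection{The partially free Plateau problem}
Let $\Omega\subset\R^{n+1}$, $n\ge2$, be a closed convex domain with smooth
boundary $S$ and outer unit normal $N$. Let $\Gamma$ be a nonempty closed
smooth $(n-1)$-dimensional submanifold of the interior of $\Omega$,
possibly disconnected. A compact connected smooth hypersurface $\Sigma$,
taken together with a convex body $\wS\subset\Omega$, is \emph{admissible}
if
\begin{enumerate}
\item $\Sigma\subset\partial\wS$, and its principal curvatures for the
outer normal $\nu$ are positive up to the boundary;
\item $\partial\Sigma=\Gamma\cup\Lambda$, where
$\Lambda=\Sigma\cap S\ne\emptyset$, and $\Sigma$ is transversal to $S$;
\item $D=\wS\cap S$ is a compact smooth domain in $S$ with boundary
$\Lambda$.
\end{enumerate}
We call $D$ the \emph{wetted region} and
$E=\Gamma\cup\bigl(\partial\wS\setminus(\Sigma\cup D)\bigr)$ the
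\emph{lid}. The lid is compact and disjoint from $S$, and it need not be
smooth. We write $\Sigma\preceq\Sigma'$ if $\Sigma$ and $\Sigma'$ are
admissible, diffeomorphic, have the same lid, and $\wS\subset\wS'$. The
contact angle $\vartheta\in(0,\pi)$ is defined on $\Lambda$ by
$\ip\nu N=-\cos\vartheta$.

Given a positive function $\psi\in C^\infty(\Omega\times\Sn)$ and a
constant $\theta$, we look for an admissible hypersurface whose Gauss
curvature $K$ and contact angle satisfy
\begin{equation}\label{P}
K=\psi(X,\nu)\quad\text{on }\Sigma,\qquad
\vartheta=\theta\quad\text{on }\Lambda .
\end{equation}
The free boundary $\Lambda$ is part of the unknown. Aleksanyan and
Karakhanyan \cite[Section 1.2]{AK} posed the following question.
\begin{quote}
\emph{Under which conditions is there a hypersurface of constant Gauss
curvature that spans $\Gamma$ and meets a given hypersurface $S$ at a given
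constant angle?}
\end{quote}
They left the general case open and solved a model problem, in which $S$ is
a hyperplane and $\Gamma$ bounds a convex domain in a parallel hyperplane.
Their Theorem A concerns zero curvature. Their Theorem B, for uniformly
convex $\Gamma$ of class $C^2$ and small positive curvature, gives a weak
solution that is smooth in the interior and has a smooth free boundary. We
know of no earlier existence result for this problem with a curved support.

\subsection{Main result}
An \emph{outer barrier} is an admissible hypersurface with
$K\ge\psi(X,\nu)$ and $\vartheta\le\theta$. We assume throughout that
\begin{equation}\label{S}
n\le3,\quad\text{or $S$ is a hyperplane,}\quad
\text{or $S$ has positive principal curvatures.}
\end{equation}

\begin{theorem}\label{main}
Let $\theta\in(0,\pi/2)$ and let $\psi$ be positive and smooth. If
$\Sigma_*$ is an outer barrier, then \eqref{P} has a solution
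$\Sigma\preceq\Sigma_*$. In particular, $\Sigma$ is embedded and smooth up
to both parts of its boundary, and it meets $S$ only along the free
boundary.
\end{theorem}

Every solution is an outer barrier, so the hypothesis is also necessary.
It follows that the positive constants $\psi$ for which \eqref{P} is
solvable, if there are any, form an interval with left endpoint $0$.
Barriers are plentiful. Take any positively curved convex cap that meets
$S$ at angles at most $\theta$, and remove from its interior any smooth
domain with connected complement. Theorem \ref{main} then applies to every
positive $\psi$ not exceeding the curvature of the cap.

For a flat support we obtain a subsolution theorem for the Bernoulli
problem for Monge--Amp\`ere equations.

\begin{corollary}\label{bernoulli}
Let $D_*\subset\R^n$ be a bounded smooth convex domain, and let
$\omega\Subset D_*$ be a nonempty smooth open set with
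$D_*\setminus\overline\omega$ connected. Let $f>0$ be smooth and
$\lambda_0>0$. Suppose that $v_*\in C(\overline D_*)\cap
C^\infty(\overline D_*\setminus\omega)$ is concave and
\[
\det(-D^2v_*)\ge f(x,v_*,Dv_*)\ \text{ in }\overline D_*\setminus\omega,
\qquad v_*=0,\ |Dv_*|\le\lambda_0\ \text{ on }\partial D_*.
\]
Then there are a smooth uniformly convex domain $D$, with
$\omega\Subset D\subset D_*$, and a concave function $v\le v_*$ on
$\overline D$, smooth on $\overline D\setminus\omega$, such that
\[
\det(-D^2v)=f(x,v,Dv)\ \text{ in }D\setminus\overline\omega,\qquad
v=v_*\ \text{ on }\overline\omega,\qquad
v=0,\ |Dv|=\lambda_0\ \text{ on }\partial D.
\]
\end{corollary}

For smooth uniformly convex $\omega$ and constant boundary values $h_0>0$,
one may take $v_*=h_0-\frac12\lambda_0d-\varepsilon d^2$ with
$d=\dist(\cdot,\omega)$. This recovers \cite[Theorem B]{AK} for smooth
$\omega$, without the monotonicity assumption made there on the right-hand
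side.

\begin{remark}
Theorem \ref{main} fails for every obtuse $\theta$. Let $\Omega$ be the
upper half-space, put $\alpha_0=(\pi/2+\theta)/2$, and let $E$ be the
horizontal disc with center $e_{n+1}$ and radius $a<-\cot\alpha_0$. Let
$\Sigma_*$ be a spherical zone with lid $E$ and acute contact angle.
Suppose that $\Sigma\preceq\Sigma_*$ has contact angle $\theta$. At least
half of the horizontal unit vectors $\xi$ satisfy
$\max_D\ip\cdot\xi\ge0$. For such $\xi$ and $\alpha_0<\alpha<\theta$, the
height in the direction $\sin\alpha\,\xi+\cos\alpha\,e_{n+1}$ is negative
on $E$. Its maximum over $\wS$ is not attained on $D$ either, since outer
normals there have polar angle at least $\theta$. Hence all these
directions are normals of $\Sigma$, and $\int_\Sigma K\ge c(\theta)$. As
$|\Sigma|\le|\partial\wS_*|$, the function $K$ cannot be a small constant.
\end{remark}

\begin{remark}
We do not treat $\theta=\pi/2$, nonconvex supports, or barriers that are
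only immersed. We also do not know whether \eqref{S} can be dropped. It is
used only at the end of Subcase 2.2 in the proof of Theorem \ref{c2}.
\end{remark}

\subsection{Outline of the proof}
The acute angle forces $\wS$ to contain a ball of fixed radius. If $p$ is
its center, the support function $u=\ip{X-p}\nu$ is bounded above and below.
To bound the second fundamental form $h$ we maximize
\[
Q=\log\widetilde h(e,e)-m\log u,\qquad
\widetilde h=h+D^2\chi|_{T\Sigma}+(A|X|^2+A^2)g,
\]
over unit tangent vectors $e$. Near $S$, the function $\chi$ is the signed
distance to $S$ divided by $\cos\theta$. This correction, of the kind used
by Lions, Trudinger and Urbas \cite{LTU}, makes the conormal an
eigenvector of $\widetilde h$ along $\Lambda$.

A maximum on $\Lambda$ is estimated directly, by combining the Codazzi
equation with the normal derivative of \eqref{P}. Gao \cite{Gao} treats
boundary maxima in this way for the principal radii of capillary
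hypersurfaces in a half-space. For a support that is not umbilic, the
differentiated equation contains a mixed third derivative, and the
curvature of $S$ contributes errors that are multiplied by $h^{-1}$. We
control the first by maximality along $\Lambda$, and the second by the
convexity of $S$.

Existence follows from a mod $2$ degree argument; see Smith \cite{Sm} for
this method with fixed boundary. A solution could touch $S$ at an interior
point during the homotopy. We show that it can do so only far from its own
wetted region, and we exclude this by replacing the barrier finitely many
times.

Section \ref{se2} collects the perturbation lemma and the differential
identities. Sections \ref{se3} and \ref{se4} contain the a priori
estimates, and Section \ref{se5} contains the existence proof.

\section{Preliminaries}\label{se2}
Let $g$, $\nabla$ and $W=D\nu$ be the metric, connection and shape operator
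of $\Sigma$, so that $h=\ip{W\cdot}{\cdot}$. Let $\bar\nabla$,
$\bar W=DN$ and $\bar h\ge0$ be the corresponding objects on $S$. We write
$\mu$ for the outer conormal of $\partial\Sigma$ in $\Sigma$, and $\bar\mu$
for that of $\Lambda$ in $D$. On $\Lambda$,
\begin{equation}\label{frame}
\nu=-\cos\vartheta\,N+\sin\vartheta\,\bar\mu,\quad
\mu=\sin\vartheta\,N+\cos\vartheta\,\bar\mu,\quad
N=\sin\vartheta\,\mu-\cos\vartheta\,\nu .
\end{equation}
Hence the second fundamental forms of $\Lambda$ in $\Sigma$ and in $S$ are,
respectively, the restrictions to $T\Lambda$ of
\begin{equation}\label{k}
k=\frac{\bar h+\cos\vartheta\,h}{\sin\vartheta},\qquad
\bar k=\frac{h+\cos\vartheta\,\bar h}{\sin\vartheta}.
\end{equation}

\subsection{Perturbations of admissible hypersurfaces}
If $\Sigma\preceq\Sigma_0$, then $\ip\mu{\nu_0}\ge0$ on $\Gamma$, with
equality exactly where $\nu=\nu_0$. We write $\Sigma\prec\Sigma_0$ if
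moreover $\Sigma\cap\Sigma_0=\Gamma$ and $\ip\mu{\nu_0}>0$ on $\Gamma$. The
\emph{signed distance} to an admissible hypersurface means the signed
distance to a small smooth extension of it across its boundary, increasing
in the direction $\nu$.

\begin{lemma}\label{perturb}
Let $\Sigma\preceq\Sigma_0$. Let $\Sigma'$ be a smooth hypersurface
sufficiently $C^2$-close to $\Sigma$, with
$\partial\Sigma'=\Gamma\cup\Lambda'$, $\Lambda'\subset S$, and
$\ip{\mu'}{\nu_0}>0$ on $\Gamma$. Then $\Sigma'$ is admissible with the
same lid. Its signed distance $s'$ is negative at the points of
$\wS'\setminus\Sigma'$ near $\Sigma'$.
\end{lemma}

\begin{proof}
Let $D'\subset S$ be the domain close to $D$ bounded by $\Lambda'$. Then
$E\cup\Sigma'\cup D'$ is a radial graph about an interior point of $\wS$,
and it bounds a star-shaped body $\wS'$. Near $\Lambda'$ this body is
$\Omega\cap\{s'\le0\}$. Along $\Gamma$, the hypersurface $\Sigma'$ enters
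the interior of $\wS_0$, while its extension crosses the supporting
hyperplanes with normal $\nu_0$ and leaves $\wS_0$. Thus
$\wS'=\wS_0\cap\{s'\le0\}$ near $\Gamma$. So $\wS'$ is connected and
locally convex, hence convex. The same descriptions give the sign of $s'$.
\end{proof}

In particular, the condition $\Sigma\prec\Sigma_0$ is $C^2$-open.

Given $\Sigma$, choose a compactly supported vector field $Z$, tangent to
$S$, with $\ip Z\nu=-1$ on $\Sigma$. For a small function $\phi$ on
$\Sigma$, let $\Sigma^\phi$ be obtained by following the flow of $Z$ from
each $X\in\Sigma$ for the time $\phi(X)$. The functions with $\phi=0$ on
$\Gamma$ parametrize all nearby hypersurfaces with fixed boundary $\Gamma$
and free boundary on $S$. By Lemma \ref{perturb}, for $\phi$ small in $C^2$,
\begin{equation}\label{inward}
\phi\ge0,\quad \phi=0\text{ and }\nabla_\mu\phi<0\text{ on }\Gamma
\quad\Longrightarrow\quad\Sigma^\phi\preceq\Sigma .
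\end{equation}

For a positive function $\Psi(X,\nu)$, let $Y\in T\Sigma$ be the spherical
gradient of $\log\Psi$ in the variable $\nu$. With $(h^{ij})=h^{-1}$, put
\[
L=h^{ij}\nabla_i\nabla_j-\nabla_Y .
\]
The standard variation formulas show that the linearizations at $\phi=0$ of
$\log K-\log\Psi$ and of $\vartheta$ have the form
\begin{equation}\label{lin}
\mathcal J\phi=L\phi+a\phi,\qquad \mathcal R\phi=\nabla_\mu\phi+b\phi,
\end{equation}
with smooth functions $a$ on $\Sigma$ and $b$ on $\Lambda$. Since $\Gamma$
and $\Lambda$ are disjoint, Schauder theory \cite[Chapter 6]{GT} shows that
\[
(\mathcal J,\mathcal R):\{\phi\in C^{2,\alpha}(\Sigma):\phi|_\Gamma=0\}
\longrightarrow C^\alpha(\Sigma)\times C^{1,\alpha}(\Lambda)
\]
is a Fredholm operator of index zero.

\subsection{Differential identities}
Write
\[
H=\tr h,\qquad \cT=\tr h^{-1},\qquad
\|\nabla f\|^2=h^{ij}\nabla_if\nabla_jf .
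\]
If $K=\Psi(X,\nu)$, then $H\ge nK^{1/n}$ and $\cT\ge nK^{-1/n}$ have
positive lower bounds. In the next lemma, constants depend on the $C^2$
norms of $\log\Psi$ and $V$.

\begin{lemma}\label{interior}
Suppose that $K=\Psi(X,\nu)$. Let $f$ be a function and $V$ a vector field
on $\R^{n+1}$. Then
\begin{equation}\label{Lf}
Lf=h^{ij}D^2f(e_i,e_j)+O(|Df|),\qquad
L\ip V\nu=-H\ip V\nu+O(\cT),
\end{equation}
and the last error is $O(1)$ if $V$ is affine. For each unit tangent
vector $e$,
\begin{equation}\label{Lh}
(Lh)(e,e)\ge\frac{\|(\nabla h)(e,e)\|^2}{h(e,e)}-CH^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla_i\nabla_jX=-h_{ij}\nu$ and, by the Codazzi equation,
$h^{ij}\nabla_i\nabla_j\nu=\nabla\log K-H\nu$. Since
$\nabla\log K=WY+O(1)$, it follows that $L\nu=-H\nu+O(1)$. The cross term
$2h^{ij}\ip{D_iV}{We_j}$ is bounded, and \eqref{Lf} follows.
Differentiating the equation twice gives
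\[
h^{ij}\nabla_e\nabla_eh_{ij}
=h^{ik}h^{jl}\nabla_eh_{ij}\nabla_eh_{kl}+(\nabla_Yh)(e,e)+O(H^2),
\]
and Simons' identity gives
\[
h^{ij}(\nabla_i\nabla_jh)(e,e)
=h^{ij}\nabla_e\nabla_eh_{ij}+n|We|^2-Hh(e,e).
\]
Now \eqref{Lh} follows from $h^{-1}\ge e\otimes e/h(e,e)$ and the Codazzi
equation.
\end{proof}

\begin{lemma}\label{boundary}
Suppose that $\vartheta\equiv\theta$. For $\tau\in T\Lambda$,
\begin{equation}\label{mixed}
h(\tau,\mu)=-\bar h(\tau,\bar\mu),
\end{equation}
and the form $P=(\nabla_\mu h)|_{T\Lambda}$ is given by
\begin{equation}\label{third}
\begin{split}
P(\tau,\tau)={}&k(\tau,\tau)h_{\mu\mu}
-\cot\theta\,\bigl(|W\tau|^2+|\bar W\tau|^2\bigr)
-\frac2{\sin\theta}\ip{W\tau}{\bar W\tau}\\
&+\bar k(\tau,\tau)\bar h(\bar\mu,\bar\mu)
-(\bar\nabla_{\bar\mu}\bar h)(\tau,\tau).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Along the geodesic of $\Lambda$ with velocity $\tau$ we have $\nu'=W\tau$,
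$N'=\bar W\tau$, and
\[
\nu''=(\nabla_\tau W)\tau-k(\tau,\tau)W\mu-|W\tau|^2\nu,\qquad
N''=(\bar\nabla_\tau\bar W)\tau-\bar k(\tau,\tau)\bar W\bar\mu
-|\bar W\tau|^2N.
\]
Differentiate $\ip\nu N=-\cos\theta$ once and twice, and use \eqref{frame}
and the Codazzi equations of $\Sigma$ and $S$.
\end{proof}

\section{$C^0$ and $C^1$ estimates}\label{se3}
In this section $\Sigma\preceq\Sigma_*$ and
$\vartheta\equiv\theta\in(0,\pi/2)$. No curvature equation is assumed, and
constants depend only on $\Omega$, $\Sigma_*$ and $\theta$.

For $X\in\Lambda$ and $q\in\wS$, convexity and \eqref{frame} give
\begin{equation}\label{star}
\sin\theta\,\ip{X-q}{\bar\mu}
=\ip{X-q}\nu+\cos\theta\,\ip{X-q}N\ge\cos\theta\,\dist(q,S).
\end{equation}

\begin{lemma}[\textbf{Interior ball}]\label{ball}
The body $\wS$ contains a ball $B_r(p)$, where $r>0$ does not depend on
$\Sigma$.
\end{lemma}

\begin{proof}
Fix $q\in\Gamma$, and put $d_0=\dist(q,S)$ and $f=\frac12|X-q|^2$ on $S$.
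By \eqref{star}, $\bar\nabla_{\bar\mu}f\ge d_0\cot\theta$ on $\Lambda$. So
$f|_D$ has its minimum at an interior point $X_1$, where $\bar\nabla f=0$.
Since $\bar\nabla^2f$ is bounded, $D$ contains a geodesic ball of fixed
radius about $X_1$. The point $q$ lies on the inner normal at $X_1$, at
distance at least $d_0$. The convex hull of $q$ and this geodesic ball
therefore contains a ball of fixed radius.
\end{proof}

Consequently
\begin{equation}\label{u}
r\le u:=\ip{X-p}\nu\le C,
\end{equation}
and the radial projection $\Pi$ from $p$ to $\Sn$ is uniformly
bi-Lipschitz on $\partial\wS$, on $\partial\wS_*$, and on bounded parts of
$S$. The submanifold $\Pi(\Gamma)$ is uniformly smooth and stays at a fixed
distance from $\Pi(D)$.

\begin{lemma}[\textbf{Area bound}]\label{area}
There is $c>0$ such that $|\Sigma\cap B_\varrho(X)|\ge c\varrho^n$ for all
$X\in\Sigma$ and $0<\varrho\le c$.
\end{lemma}

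\begin{proof}
If $B_{\varrho/2}(X)$ misses $\partial\Sigma$, this follows from the
bi-Lipschitz property. So we may assume $X\in\partial\Sigma$. For
$X\in\Gamma$, use the smoothness of $\Pi(\Gamma)$. For $X\in\Lambda$,
\eqref{star} shows that $\{q\in S:\ip{q-X}{\bar\mu(X)}>0\}$ misses $D$.
Near $X$ this set is half of $S$, and its projection lies in $\Pi(\Sigma)$.
\end{proof}

\section{$C^2$ estimates}\label{se4}
In this section $\Sigma\preceq\Sigma_*$ satisfies
\begin{equation}\label{PPsi}
K=\Psi(X,\nu),\qquad\vartheta\equiv\theta\in(0,\pi/2).
\end{equation}
Constants may now also depend on the $C^2$ norm of $\log\Psi$ on
$\wS_*\times\Sn$. We do not assume that $\Sigma_*$ is a barrier for $\Psi$.

We begin with the fixed boundary. The proof uses the barrier function of
Guan \cite{Gu} and the minimization argument of Trudinger \cite{Tr}.

\begin{proposition}\label{dirichlet}
We have $|h|\le C$ on $\Gamma$.
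\end{proposition}

\begin{proof}
Put $\mathcal L=L+2h^{ij}\nabla_i\log u\,\nabla_j$. Its first-order
coefficients are bounded, because $h^{ij}\nabla_iu=\ip{X-p}{e_j}$. Let
$F=\ip V\nu-f$, where $V$ and $f\ge0$ are defined on $\R^{n+1}$ and bounded
in $C^2$. By \eqref{Lf},
\begin{equation}\label{LF}
\mathcal L(F/u)=u^{-1}(LF+HF)+O(1)\le C\cT .
\end{equation}

Let $s$ be the signed distance to $\Sigma_*$ and $\rho=s+s^2$. Then
$D^2\rho\ge c_0I$ near $\Gamma$. Let $d(X)$ be the spherical distance from
$\Pi(X)$ to $\Pi(\Gamma)$, and consider the collar
$\Sigma_\delta=\Sigma\cap\{d\le\delta\}$ for small $\delta$. There $d$ is
the restriction of a uniformly smooth ambient function, and
$|\nabla d|\ge c$. Each point of $\Sigma_\delta$ lies between $p$ and a
nearby point of $\Sigma_*$, so $\rho\le0$ on $\Sigma_\delta$. Set
\[
w=-\rho+a_1d-\tfrac12a_2d^2,\qquad\delta=a_1/a_2 .
\]
Then $w=0$ on $\Gamma$ and $w\ge a_1d/2$ on $\Sigma_\delta$. For $a_1$
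small,
\[
\mathcal Lw\le-\tfrac12c_0\cT+C-a_2\|\nabla d\|^2 .
\]
The arithmetic--geometric mean inequality and $K\le C$ give
$\frac14c_0\cT+a_2\|\nabla d\|^2\ge ca_2^{1/n}$. Thus
$\mathcal Lw\le-\frac14c_0\cT$ for $a_2$ large.

If $F\ge0$ on $\Gamma$, then \eqref{LF} and the maximum principle give
$F/u+Cw\ge0$ on $\Sigma_\delta$. At a point of $\Gamma$ where $F=0$ we get
$\nabla_\mu F\le C$, that is,
\begin{equation}\label{onesided}
h(\mu,V^\top)\le C .
\end{equation}
Taking $f=0$ and $\pm V$ tangent to $\Gamma$ bounds $h(\mu,\tau)$ for unit
$\tau\in T\Gamma$. Also $h(\tau,\tau)=-\ip{\mathrm{II}(\tau,\tau)}\nu$ is
bounded, where $\mathrm{II}$ is the second fundamental form of $\Gamma$ in
$\R^{n+1}$.

Let $\kappa$ be the minimum of $h(\tau,\tau)$ over the unit tangent bundle
of $\Gamma$, attained at $(X_0,\tau)$. It remains to bound $\kappa$ from
below, since the equation then bounds $h_{\mu\mu}$ on $\Gamma$. Let $c_*$
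be the least principal curvature of $\Sigma_*$; we may assume
$\kappa\le c_*/2$. Extend $\tau$ to a vector field on $\Gamma$, and apply
\eqref{onesided} to extensions of $V=-\mathrm{II}(\tau,\tau)$ and
$f=\kappa|\tau|^2$. This gives $h_{\mu\mu}\ip V\mu\le C$ at $X_0$. On the
other hand,
\[
c_*\le\ip V{\nu_*}=\kappa\ip\nu{\nu_*}+\ip V\mu\ip\mu{\nu_*},
\qquad0\le\ip\mu{\nu_*}\le1,
\]
so $\ip V\mu\ge c_*/2$. Hence $|h(X_0)|\le C$, and $K\ge c$ gives
$\kappa\ge c$.
\end{proof}

\begin{theorem}[\textbf{$C^2$ estimate}]\label{c2}
If \eqref{S} and \eqref{PPsi} hold, then $C^{-1}g\le h\le Cg$ on $\Sigma$.
\end{theorem}

\begin{proof}
By the equation, it suffices to prove the upper bound. Let $\chi$ be a
smooth function that equals $-\dist(\cdot,S)/\cos\theta$ in $\Omega$ near
$D_*$. For large constants $A$ and $m$, define
\[
\Theta=D^2\chi|_{T\Sigma}+(A|X|^2+A^2)g\ge\tfrac12A^2g,\qquad
\widetilde h=h+\Theta,
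\]
and let
\[
Q=\log\widetilde h(e,e)-m\log u
\]
attain its maximum over the unit tangent bundle at $(X_0,e)$. Then
$M=\widetilde h(e,e)$ is the largest eigenvalue of $\widetilde h$ at $X_0$,
and $h\le Mg$ there. By \eqref{u}, it is enough to bound $M$. By
Proposition \ref{dirichlet}, we may assume $X_0\notin\Gamma$. We extend
$e=e_1$ by parallel transport along geodesics from $X_0$. All constants $C$
below are independent of $m$.

\medskip\noindent\textbf{Case 1. $X_0$ is an interior point.}
The covariant derivative of the tensor $D^2\chi|_{T\Sigma}$ is
\begin{equation}\label{dchi}
D^3\chi(e_k,e_i,e_j)-h_{ki}D^2\chi(\nu,e_j)-h_{kj}D^2\chi(e_i,\nu).
\end{equation}
When we differentiate again and contract with $h^{-1}$, derivatives of $h$
occur only in the form $h^{kl}\nabla_lh_{ki}=\nabla_i\log K=O(H)$.
Together with \eqref{Lf}, this gives
\[
L\Theta_{11}\ge(2A-C_0)\cT-C_0(A+H),\qquad
\|\nabla\Theta_{11}\|^2\le C_0(A^2\cT+H),
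\]
with $C_0$ independent of $A$. By the Cauchy--Schwarz inequality,
\[
\frac{\|\nabla\widetilde h_{11}\|^2}{\widetilde h_{11}}
\le\frac{\|\nabla h_{11}\|^2}{h_{11}}
+\frac{\|\nabla\Theta_{11}\|^2}{\Theta_{11}}
\le\frac{\|\nabla h_{11}\|^2}{h_{11}}+2C_0(\cT+H).
\]
We now fix $A\ge2C_0$. Then \eqref{Lh} and $H\le nM$ yield
\[
L\log\widetilde h_{11}\ge-CH^2/M\ge-C_1H .
\]
Moreover $L(-\log u)\ge H-C$ by \eqref{Lf}. Hence
\[
0\ge LQ\ge(m-C_1)H-Cm .
\]
For $m\ge C_1+1$, this bounds $H$ and therefore $M$.

\medskip\noindent\textbf{Case 2. $X_0\in\Lambda$.}
For $\tau\in T\Lambda$, \eqref{frame} gives
$D^2\chi(\tau,\mu)=\bar h(\tau,\bar\mu)$. So $\widetilde h(\tau,\mu)=0$
along $\Lambda$ by \eqref{mixed}, and we may assume that $e\in T\Lambda$ or
$e=\mu$. We may also assume that $M$ is large. By \eqref{dchi},
$|\nabla\Theta|\le CM$ at $X_0$. Since
$\sin\theta\,\mu=N+\cos\theta\,\nu$, we have
$\ip{X-p}\mu\ge u\cot\theta$. With \eqref{mixed} this gives
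$\nabla_\mu\log u\ge\cot\theta\,h_{\mu\mu}-C$. Therefore
\begin{equation}\label{Qmu}
0\le\nabla_\mu Q\le\frac{(\nabla_\mu h)(e,e)}M
-m\cot\theta\,h_{\mu\mu}+Cm .
\end{equation}

\smallskip\noindent\emph{Subcase 2.1. $e\in T\Lambda$.}
Here $M-C\le h(e,e)\le|We|\le M$, so \eqref{third} gives
\[
P(e,e)\le\cot\theta\,M(h_{\mu\mu}-M)+CM .
\]
As $m\ge1$, \eqref{Qmu} implies $M\cot\theta\le Cm$.

\smallskip\noindent\emph{Subcase 2.2. $e=\mu$.}
Here $M-C\le h_{\mu\mu}\le M$. We claim that
\begin{equation}\label{claim}
(\nabla_\mu h)(\mu,\mu)\le C_2M^2+Cm^2M .
\end{equation}
Granting this, \eqref{Qmu} gives $(m\cot\theta-C_2)M\le Cm^2$. This bounds
$M$ if $m\cot\theta\ge C_2+1$.

Let $h'=h|_{T\Lambda}$, and define $\zeta\in T_{X_0}\Lambda$ by
$h(\zeta,\tau)=h(\mu,\tau)$ for all $\tau\in T\Lambda$. Put
\[
\beta=h(\zeta,\zeta)=h(\zeta,\mu)=-\bar h(\zeta,\bar\mu),\qquad
\lambda=h_{\mu\mu}-\beta .
\]
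Then $0<\lambda\le M$ and $0\le\beta\le M$. By $\bar h\ge0$ and
\eqref{mixed},
\begin{equation}\label{beta}
\beta^2\le C\bar h(\zeta,\zeta),\qquad|W\zeta|\le C+\beta .
\end{equation}
The inverse of $h$ is
$h'^{-1}+\lambda^{-1}(\mu-\zeta)\otimes(\mu-\zeta)$. Inserting this in
$h^{ij}\nabla_\mu h_{ij}=\nabla_\mu\log K\le CM$ and using the Codazzi
equation, we obtain
\begin{equation}\label{solve}
(\nabla_\mu h)(\mu,\mu)\le CM^2-\lambda\tr(h'^{-1}P)-P(\zeta,\zeta)
+2(\nabla_\zeta h)(\mu,\mu).
\end{equation}

To estimate the last term, note that
$\log\widetilde h(\mu,\mu)-m\log u$, as a function on $\Lambda$, is maximal
at $X_0$. Since $\nabla_\zeta\mu\in T\Lambda$, we have
$\widetilde h(\nabla_\zeta\mu,\mu)=0$. Hence
$(\nabla_\zeta\widetilde h)(\mu,\mu)=mM\ip{X-p}{W\zeta}/u$. By
\eqref{dchi} and \eqref{beta},
\begin{equation}\label{cross}
|(\nabla_\zeta h)(\mu,\mu)|\le CmM(1+\beta)+C|\zeta| .
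\end{equation}

Next we bound $P$ from below. We have $|W\tau|^2\le Mh(\tau,\tau)$,
$|\bar W\tau|^2\le C\bar h(\tau,\tau)$, $k\ge\bar h$ and $\bar k\ge0$. If
$\tau$ is parallel along a geodesic of $S$, then $\bar h(\tau,\tau)$ is a
nonnegative function with $C^2$ norm at most $C|\tau|^2$. It follows that
\[
|(\bar\nabla_{\bar\mu}\bar h)(\tau,\tau)|
\le C|\tau|\,\bar h(\tau,\tau)^{1/2}
\le\frac M4\bar h(\tau,\tau)+\frac{C}M|\tau|^2 .
\]
Thus \eqref{third} gives, for large $M$,
\begin{equation}\label{Plower}
P\ge\frac M4\bar h-CMh'+R,\qquad R:=\frac M4\bar h-\frac{C_3}Mg
\quad\text{on }T\Lambda,
\end{equation}
where we take $C_3=0$ if $S$ is a hyperplane. Combining
\eqref{beta}--\eqref{Plower}, we find
\[
(\nabla_\mu h)(\mu,\mu)\le CM^2-cM\beta^2+CmM(1+\beta)+\mathcal E
\le CM^2+Cm^2M+\mathcal E,
\]
where
\[
\mathcal E=-\lambda\tr(h'^{-1}R)-R(\zeta,\zeta)+C|\zeta| .
\]
We check that $\mathcal E\le CM^2$ in each case of \eqref{S}.
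\begin{itemize}
\item If $S$ is a hyperplane, then $R=0$ and $\zeta=0$.
\item If $S$ has positive principal curvatures, then $R\ge g$ for large
$M$, and $\mathcal E\le C$.
\item If $n\le3$, every principal curvature at $X_0$ is at least
$KM^{1-n}\ge cM^{-2}$. Hence $\tr h'^{-1}\le CM^2$ and
$|\zeta|^2\le CM^2\beta\le CM^3$. Since $R\ge-C_3M^{-1}g$ and
$\lambda\le M$, we get $\mathcal E\le CM^2$.
\end{itemize}
This proves \eqref{claim}. Taking
$m=\max\{C_1+1,(C_2+1)\tan\theta\}$ bounds $M$ in all cases.
\end{proof}

For higher regularity we use the following known estimate. Let a smooth
function $w$ on a ball or half-ball solve
$\mathcal F(y,w,Dw,D^2w)=0$, with $\mathcal F$ smooth, uniformly elliptic
and concave in $D^2w$. On the flat boundary, assume either smooth Dirichlet
data or a smooth uniformly oblique condition $\mathcal G(y,w,Dw)=0$. Then a
$C^2$ bound for $w$ implies a $C^{2,\alpha}$ bound on smaller balls or
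half-balls, for some $\alpha>0$. See \cite[Chapter 17]{GT} for the interior
case, \cite{Kr} for the Dirichlet case and \cite{LT} for the oblique case.
Schauder theory then bounds all higher derivatives.

Fix $r_0>0$ such that
\begin{equation}\label{r0}
2r_0\,|\ip{X-q}{N(X)}|\le|X-q|^2\qquad\text{for }X,q\in D_* .
\end{equation}

\begin{corollary}\label{compact}
Let $\Sigma_j\preceq\Sigma_*$ satisfy \eqref{PPsi} with functions $\Psi_j$
converging smoothly to $\Psi>0$. Along a subsequence, $\Sigma_j$ and $D_j$
converge smoothly to an embedded hypersurface $\Sigma$ satisfying
\eqref{PPsi} and to a domain $D\subset S$. Either $\Sigma$ is admissible
and $\Sigma\preceq\Sigma_*$, or $\Sigma$ contains a point $q\in S$ with
$\dist(q,D)\ge2r_0$.
\end{corollary}

\begin{proof}
We may assume that the bodies $\wS_j$ converge to a convex body $\wS$ and
contain a common ball with center $p$. By Theorem \ref{c2} and \eqref{k},
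$\Lambda_j$ has bounded curvature in $S$. By \eqref{star}, the vector field
$\bar\nabla|X-p|^2$ crosses $\Lambda_j$ outward and uniformly
transversally, so each of its integral curves meets $\Lambda_j$ at most
once. Thus the $\Lambda_j$ have tubular neighborhoods of uniform size.
It follows that the $\Sigma_j$ are radial graphs, bounded in $C^2$, over
domains with uniformly $C^2$ boundaries.

Near $X\in\Lambda_j$, flatten $S$ and write $\Sigma_j$ as a graph in the
direction $-\bar\mu(X)$ over a half-ball of fixed size. The equation
$\log K=\log\Psi_j$ is concave and uniformly elliptic by Theorem
\ref{c2}, and the angle condition is uniformly oblique by \eqref{lin}.
Elsewhere we use the radial graph, which has smooth Dirichlet data on
$\Pi(\Gamma)$. The estimates quoted above give smooth subsequential
convergence, and $\partial\wS=E\cup\Sigma\cup D$.

The limit is admissible unless an interior point $q$ of $\Sigma$ lies on
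$S$. Such a point is not in $D$. Let $X$ be a point of $D$ nearest to $q$.
If $X\notin\Lambda$, then $X-q$ is normal to $S$. If $X\in\Lambda$, then
$X-q$ is normal to $\Lambda$ and $\ip{X-q}{\bar\mu}\le0$. Since
\eqref{star} persists in the limit, $X-q$ is again normal to $S$. Now
\eqref{r0} gives $|X-q|\ge2r_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{se5}
We first improve the barrier and then run the degree argument.

\begin{lemma}\label{strict}
If the outer barrier $\Sigma_*$ does not solve \eqref{P}, there is
$\Sigma_1\preceq\Sigma_*$ with $K>\psi$, $\vartheta\equiv\theta$, and
$\nu_1\ne\nu_*$ everywhere on $\Gamma$.
\end{lemma}

\begin{proof}
\emph{Making both inequalities strict.}
There is a smooth $f\ge0$ on $\Sigma_*$ such that $f=0$ and
$\nabla_\mu f<0$ on $\Gamma\cup\{\vartheta=\theta\}$, and $\nabla f\ne0$ on
$\{K=\psi\}$. Indeed, if $K>\psi$ somewhere, take a nonnegative Morse
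function with the boundary as its regular zero set. Since $\Sigma_*$ is
connected, a diffeomorphism moves its critical points into $\{K>\psi\}$.
Otherwise $\vartheta<\theta$ somewhere. In that case enlarge the manifold
$\Sigma_*$ near such a point, place the critical points in the added part,
and restrict.

Let $\phi=e^{\ell f}-1$ with $\ell$ large, and use \eqref{lin} with
$\Psi=\psi$. On $\{K=\psi\}$,
\[
\mathcal J\phi\ge e^{\ell f}(\ell^2\|\nabla f\|^2-C\ell-C)>0,
\]
and $\mathcal R\phi<0$ on $\{\vartheta=\theta\}$. For small $t>0$, the
hypersurface $\Sigma'=\Sigma_*^{t\phi}$ therefore has $K>\psi$ and
$\vartheta<\theta$. By \eqref{inward}, $\Sigma'\preceq\Sigma_*$, and
$\nu'\ne\nu_*$ on $\Gamma$.

\emph{Raising the angle to $\theta$.}
For small $\varepsilon\ge0$, let $\Lambda_\varepsilon\subset D'$ be the
parallel to $\Lambda'$ at distance $\varepsilon$. Along it, define
$\nu_\theta$ and $\mu_\theta$ by \eqref{frame} with the angle $\theta$.
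Consider the strip
\[
\Xi_\varepsilon=\{X+y\mu_\theta-\tfrac12\kappa_0y^2\nu_\theta:
X\in\Lambda_\varepsilon,\ |y|<y_0\}.
\]
By \eqref{k}, the second fundamental form of $\Xi_0$ on $T\Lambda'$ is
\[
\sin\theta\,\bar k-\cos\theta\,\bar h
=\frac{\sin\theta\,h+\sin(\theta-\vartheta)\,\bar h}{\sin\vartheta}>0 .
\]
Along $\Lambda'$, its mixed entries do not depend on $\kappa_0$, and its
remaining entry is $\kappa_0$. Fix $\kappa_0$ large and then $y_0$ small.
For all small $\varepsilon$, the strip is positively curved with $K>\psi$.

Let $s_1,s_2$ be the signed distances to $\Sigma'$ and $\Xi_\varepsilon$,
and put $\rho_i=s_i+s_i^2$. On a small neighborhood $U$ of $\Lambda'$,
independent of $\varepsilon$, both functions are uniformly convex and their
gradients are linearly independent. Since $\vartheta<\theta$,
\begin{equation}\label{wedge}
\rho_2\le C\varepsilon-c\dist(\cdot,\Lambda')\quad\text{on }\wS'\cap U .
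\end{equation}
Let $\eta$ be smooth, with $\eta(z)=\max\{z,0\}$ for $|z|\ge1$ and
$\eta''>0$ on $(-1,1)$. For $0<\delta\ll\varepsilon$, set
\[
\rho=\rho_1+\delta\,\eta\bigl((\rho_2-\rho_1)/\delta\bigr),\qquad
\wS_1=\wS'\setminus\{X\in U:\rho(X)>0\}.
\]
The removed set lies in $\{\rho_2>-2\delta\}$, so it is compactly contained
in $U$ by \eqref{wedge}. The body $\wS_1$ is connected and locally convex,
hence convex. On $S\cap U\cap\{\rho_2\le0\}$ we have
$\rho_1\le-c\varepsilon$. So the new free boundary is
$\Lambda_\varepsilon$, and $\rho=\rho_2$ near it. The resulting smooth
hypersurface $\Sigma_1$ thus has contact angle $\theta$.

It remains to check that $K>\psi$ on the part of $\Sigma_1$ where
$|\rho_2-\rho_1|\le\delta$. There $|\rho_i|\le2\delta$,
$D\rho=(1-\eta')D\rho_1+\eta'D\rho_2$, and
\[
D^2\rho=(1-\eta')D^2\rho_1+\eta'D^2\rho_2
+\delta^{-1}\eta''\,D(\rho_2-\rho_1)\otimes D(\rho_2-\rho_1).
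\]
The last term can only increase $K$. By continuity, there is $\gamma>0$
such that $K>\psi$ wherever $\eta'\notin[\gamma,1-\gamma]$, for all small
$\delta$. Elsewhere $\eta''\ge c(\gamma)$, and the tangential part of
$D(\rho_2-\rho_1)$ is bounded away from zero. Hence $K\ge c/\delta>\psi$
there for small $\delta$.
\end{proof}

Let $\mathcal B$ be the class of all $\Sigma\preceq\Sigma_1$ with $K>\psi$
and $\vartheta\equiv\theta$.

\begin{lemma}\label{extremal}
There is $\Sigma_0\in\mathcal B$ with the following property. If
$\Sigma\in\mathcal B$ and $\Sigma\preceq\Sigma_0$, then
$\dist(q,D)\le r_0$ for every $q\in D_0$.
\end{lemma}

\begin{proof}
Otherwise, starting from $\Sigma_1$, we find
$\Sigma_{j+1}\preceq\Sigma_j$ in $\mathcal B$ and $q_j\in D_j$ with
$\dist(q_j,D_{j+1})>r_0$ for all $j$. The sets $D_j$ decrease, so
$|q_i-q_j|>r_0$ for $i\ne j$. This is impossible in the compact set $D_*$.
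\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{P} has no solution $\Sigma\preceq\Sigma_*$. Let
$\Sigma_0$ be given by Lemmas \ref{strict} and \ref{extremal}.

\smallskip\noindent\textbf{The homotopy.}
Since $\Sigma_1$ lies between $\Sigma_0$ and $\Sigma_*$, we have
$\nu_0\ne\nu_*$ on $\Gamma$. By Lemma \ref{perturb}, the signed distance
$s$ to $\Sigma_0$ is negative on $\wS_0\setminus\Sigma_0$ near $\Sigma_0$.
Choose a positive function $\phi_0$ near $\Sigma_0$ with
$\mathcal R\phi_0>0$ on $\Lambda_0$. Then choose a smooth function $\sigma$
on $\R^{n+1}$ with
\[
\sigma=-s/\phi_0\ \text{ near }\Sigma_0,\qquad
\sigma>0\ \text{ on }\wS_0\setminus\Sigma_0 .
\]
The level sets $\{\sigma=z\}$ form a variation of $\Sigma_0$ with inward
normal speed $\phi_0$. Hence, for $0<z\le z_1$ with $z_1$ small, they are
positively curved near $\Sigma_0$ and meet $S$ at angles
$\vartheta_z>\theta$.

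Let $G_0$ be a positive smooth function that equals $\log(K/\psi)$ on
$\{\sigma=0\}$ near $\Sigma_0$. There is $B_0$ such that the level sets
satisfy
\begin{equation}\label{levels}
K\le\psi\,e^{G_0+B_0z}\qquad(0\le z\le z_1).
\end{equation}
For a constant $B>B_0$, to be fixed below, put
\[
G=G_0+B\sigma,\qquad\Psi_t=\psi\,e^{(1-t)G}\quad(0\le t\le1).
\]
Let $\mathcal M$ be the set of pairs $(\Sigma,t)$ with
$\Sigma\preceq\Sigma_0$, $K=\Psi_t$ and $\vartheta\equiv\theta$. It
contains $(\Sigma_0,0)$ and, by assumption, no pair with $t=1$.

\smallskip\noindent\textbf{Compactness.}
Since $G>0$ on $\wS_0$, every $\Sigma$ occurring in $\mathcal M$ belongs to
$\mathcal B$. In the second alternative of Corollary \ref{compact}, the
point $q$ would lie in $\wS_0\cap S=D_0$, contrary to Lemma
\ref{extremal}. So $\mathcal M$ is compact in the smooth topology.

Moreover,
\begin{equation}\label{open}
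\Sigma\prec\Sigma_0\qquad\text{if }(\Sigma,t)\in\mathcal M\text{ and }t>0 .
\end{equation}
Otherwise $\Sigma$ and $\Sigma_0$ would have a common point with the same
normal. (On $\Lambda\cap\Lambda_0$ this follows from $D\subset D_0$ and the
equality of the angles.) At that point $h\ge h_0$ on at least a half-space
of tangent vectors, and hence on all of them. Then
$\psi e^{(1-t)G_0}\ge\psi e^{G_0}$, which is false.

\smallskip\noindent\textbf{Uniqueness at $t=0$.}
Let $(\Sigma,0)\in\mathcal M$ and $z=\max_\Sigma\sigma$. If $z>z_1$, then
$\sigma\ge z_1/2$ on a ball of fixed radius centered on $\Sigma$. The Gauss
map of $\Sigma$ is injective, so Lemma \ref{area} gives
\[
|\Sn|\ge\int_\Sigma K\ge c\,e^{Bz_1/2},
\]
with $c$ independent of $B$. We fix $B$ so large that this is impossible.

Suppose that $0<z\le z_1$, and let the maximum be attained at $X$, so
$X\notin\Gamma$. Let $\nu_z$ be the outer normal of the level set, and let
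$\bar\mu_z$ be the outer conormal of its trace on $S$. By \eqref{u} and
\eqref{star}, the vectors $\nu,\bar\mu,\nu_0,\bar\mu_0$ have uniformly
positive inner product with the position vector from $p$. The same then
holds for $\nu_z$ and $\bar\mu_z$, provided $z_1$ was chosen small. This
fixes the orientations in the two cases below.

If $X$ is an interior point, then $\nu=\nu_z$, and $\Sigma$ touches the
level set from outside. By \eqref{levels},
$K\le\psi e^{G_0+B_0z}<\Psi_0$ at $X$, a contradiction. If $X\in\Lambda$,
then $\bar\mu=\bar\mu_z$, and \eqref{frame} gives
\[
\nabla_\mu\sigma=-|D\sigma|\ip\mu{\nu_z}
=-|D\sigma|\sin(\vartheta_z-\theta)<0,
\]
contradicting maximality. Thus $z=0$, and $\Sigma=\Sigma_0$.

\smallskip\noindent\textbf{Small values of $t$.}
Let $(\mathcal J,\mathcal R)$ be the linearization at $(\Sigma_0,0)$. We
have $\mathcal R\phi_0>0$ and, by \eqref{levels},
$\mathcal J\phi_0\le B_0-B<0$. So the maximum principle and the Hopf lemma
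apply to quotients $\phi/\phi_0$, and $(\mathcal J,\mathcal R)$ is
invertible. The implicit function theorem gives a locally unique branch of
solutions $\Sigma_0^{\varphi_t}$ with $\varphi_0=0$. Its derivative
$\dot\varphi$ at $t=0$ satisfies
\[
\mathcal J\dot\varphi=-G_0<0,\qquad\mathcal R\dot\varphi=0,\qquad
\dot\varphi|_\Gamma=0 .
\]
Hence $\dot\varphi>0$ off $\Gamma$ and $\nabla_\mu\dot\varphi<0$ on
$\Gamma$. By \eqref{inward}, the branch lies in $\mathcal M$ for small
$t>0$. By compactness and uniqueness at $t=0$, there is $t_0>0$ such that
$\mathcal M$ has exactly one element with $t=t_0$, and the linearization at
this element is invertible.

\smallskip\noindent\textbf{The degree argument.}
Let $\mathcal M'=\mathcal M\cap\{t\ge t_0\}$. At each point of
$\mathcal M'$, the cokernel of $(\mathcal J,\mathcal R)$ is spanned by
finitely many pairs $(f,0)$ with $f$ smooth. Indeed,
$(\mathcal J-\ell,\mathcal R)$ is invertible for large $\ell$, so every
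class has a representative $(f,0)$ with $f\in C^{2,\alpha}$, and such $f$
can be approximated in $C^\alpha$ by smooth functions. By compactness,
there are $f_1,\dots,f_J\in C^\infty(\R^{n+1})$ whose restrictions span the
cokernel at every point of $\mathcal M'$.

Let $\mathcal Z$ be the set of triples $(\Sigma,t,\mathbf a)$, with
$\Sigma\prec\Sigma_0$, $t_0\le t<1$ and $\mathbf a\in\R^J$, such that
\[
K=\Psi_t\exp\Bigl(\sum_i a_if_i\Bigr),\qquad\vartheta\equiv\theta .
\]
By \eqref{open}, its fiber over $\mathbf a=0$ is $\mathcal M'$. The
condition $\Sigma\prec\Sigma_0$ is open, and $C^{2,\alpha}$ solutions are
smooth. By the implicit function theorem, a neighborhood of $\mathcal M'$
in $\mathcal Z$ is therefore a smooth manifold of dimension $J+1$, with
boundary $\{t=t_0\}$.

Take a compact neighborhood $\mathcal N$ of $\mathcal M'$ in this manifold.
On its topological frontier, $|\mathbf a|$ has a positive lower bound. By
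Sard's theorem, there are arbitrarily small $\mathbf a$ whose fiber in
$\mathcal N$ is a compact one-dimensional manifold with boundary in
$\{t=t_0\}$. By the choice of $t_0$, this fiber has exactly one boundary
point when $\mathbf a$ is small. But a compact one-dimensional manifold has
an even number of boundary points. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bernoulli}]
Let $\Omega$ be the upper half-space and $\theta=\arctan\lambda_0$. Write
$\nu=(\nu',\nu_{n+1})$, and choose a positive smooth $\psi$ with
\[
\psi(X,\nu)=\nu_{n+1}^{n+2}\,f(X,-\nu'/\nu_{n+1})
\qquad\text{for }\nu_{n+1}\ge\cos\theta .
\]
The slope of a concave function is largest on the boundary, so the graph of
$v_*$ over $\overline D_*\setminus\omega$ is an outer barrier. Its lid is
the graph over $\overline\omega$.

Let $\Sigma$ be given by Theorem \ref{main}, and let $D$ now denote the
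interior of its wetted region. By \eqref{star}, $\wS$ is the region under
the graph of a concave function $v$ on $\overline D$ that vanishes on
$\partial D$. Since the lid is unchanged, $\omega\Subset D$ and $v=v_*$ on
$\overline\omega$. The angle condition gives $|Dv|=\lambda_0$ on
$\partial D$, so $|Dv|\le\lambda_0$ everywhere. As
$K=\nu_{n+1}^{n+2}\det(-D^2v)$, the equation for $v$ follows. Finally,
$\partial D$ is uniformly convex by \eqref{k}.
\end{proof}

\end{document}
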